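\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof of the degree bound for colorings of $b$-simple hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} This paper concerns colorings of $b$-simple hypergraphs, that is, hypergraphs whose edges meet pairwise in at most $b$ vertices. Akhmejanova and Shabanov proved that for $n>n_0(b)$, every $n$-uniform $b$-simple hypergraph with maximum edge degree at most $(2e)^{-4}nr^{n-b}$ is $r$-colorable. We give a short proof, in which one weighted count of small trees replaces the classification of trees by the way their edges overlap. The proof also raises the constant $(2e)^{-4}$ to $1/3$ and makes $n_0$ independent of $b$.

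\section{Introduction}
We study a degree condition under which a uniform hypergraph with small edge intersections has a proper coloring. First we fix the terminology.

\subsection{Definitions}
All hypergraphs are finite. A hypergraph $H=(V,E)$ is \emph{$n$-uniform} if each edge has $n$ vertices, and \emph{$b$-simple} if $|A\cap B|\le b$ for all distinct $A,B\in E$. A coloring of $V$ is \emph{proper} if no edge is monochromatic, and $H$ is \emph{$r$-colorable} if it has a proper coloring with $r$ colors. The \emph{degree of a vertex} counts the edges containing it, and the \emph{degree of an edge} counts the other edges meeting it. We write $\Delta(H)$ for the largest edge degree.

\subsection{Related work}
In the paper that introduced the Local Lemma, Erd\H{o}s and Lov\'asz \cite{EL} showed that an $n$-uniform hypergraph $H$ is $r$-colorable whenever
\begin{equation}\label{bound:el}
  \Delta(H)\le \frac14\, r^{n-1}.
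\end{equation}
For fixed $r$, the right-hand side was enlarged by a factor of order $(n/\ln n)^{1-1/r}$ by Radhakrishnan and Srinivasan \cite{RS} for $r=2$, and by Cherkashin and Kozik \cite{CK} in general.

\bigskip
More can be gained for $b$-simple hypergraphs. Kostochka and Kumbhat \cite{KK} proved that $\Delta(H)\le n^{1-\varepsilon}r^{n-1}$ suffices when $n>n_0(r,b,\varepsilon)$, and Kozik \cite{Kozik} obtained a bound of order $(n/\ln n)\,r^{n-b-1}$. For $b=1$, Kozik and Shabanov \cite{KS} reached the order $nr^{n-1}$. Akhmejanova and Shabanov \cite{AS} extended this to every $b$: for $n>n_0(b)$, the condition
\begin{equation}\label{bound:as}
  \Delta(H)\le \frac1{(2e)^4}\, n\,r^{n-b}
\end{equation}
implies $r$-colorability. In the other direction, Kostochka and R\"odl \cite{KR} constructed $1$-simple hypergraphs with $\Delta(H)\le n^2r^{n-1}\ln r$ that are not $r$-colorable. For the different regime in which $n$ is fixed and $r$ grows, see Frieze and Mubayi \cite{FM} and the recent paper \cite{DMV}.

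\subsection{Main result}
We give a short proof of the theorem of Akhmejanova and Shabanov in the following slightly stronger form.

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that for all $b\ge1$, $r\ge2$ and $n>n_0$, every $b$-simple $n$-uniform hypergraph $H$ with
\begin{equation}\label{bound:new}
  \Delta(H)\le \frac13\, n\,r^{n-b}
\end{equation}
is $r$-colorable.
\end{theorem}

Like \cite{AS}, we use the recoloring algorithm of \cite{KS} and trace its failure back along a tree of edges. In \cite{AS} this tree is pruned of repeated edges and then classified by the positions of the edges that overlap the others heavily. This leads to four families of bad events, which are estimated separately and combined by a polynomial version of the Local Lemma. Four families are used in \cite{KS} for $b=1$ as well.

Two changes make the classification unnecessary. The first is to count each tree with the weight $r^{-(\text{number of vertices it covers})}$. A single inequality, \eqref{step} below, then deals with all overlaps, provided that the tree is small. The second is to keep only some of the branches at the root. This makes the tree small, with no need to bound the number of recolored vertices in an edge. We are left with one family of trees and one geometric series, and the ordinary Local Lemma suffices.

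Besides the algorithm, we take from \cite{KS} the passage to a minimal offending subtree and the way the vertex weights yield a factor of about $1/n$ per node. We take two observations from \cite{AS}: the tree determines the recolored vertices, and heavily overlapping edges are few because $b+1$ vertices determine an edge. Keeping only some branches at the root is similar to the use of partial witness trees by Chandrasekaran, Goyal and Haeupler \cite{CGH}.

\bigskip
Theorem \ref{thm:main} is proved in Section 2. Section 3 records its two standard consequences.

\section{Proof of Theorem \ref{thm:main}}
Let $H$ satisfy the assumptions of the theorem. If $b>\log_2n+2$, then \eqref{bound:new} implies \eqref{bound:el}, so we may assume that $b\le\log_2n+2$. Put
$$
  p=n^{-2/3},\qquad L=\lceil\sqrt n\,\rceil,\qquad n'=n-2bL=(1-o(1))\,n.
$$
All asymptotic estimates below are uniform in $b$ and $r$.

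\subsection{The recoloring algorithm}
Colors are residues modulo $r$. Give each vertex a uniformly random \emph{initial color} in $\mathbb Z_r$ and a uniformly random \emph{weight} in $[0,1]$, all independently. The weights are almost surely distinct. A vertex is \emph{free} if its weight is at most $p$, and it is \emph{intact} as long as it has not been recolored. While there is a monochromatic edge, do the following.
\begin{enumerate}
  \item Select a monochromatic edge $B$, and denote its color by $c(B)$.
  \item If the intact vertices of $B$ are all free or all non-free (in particular, if there are none), stop. The algorithm \emph{fails at} $B$.
  \item Otherwise let $u(B)$ be the lightest intact vertex of $B$, and add $1$ to its color.
\end{enumerate}
Only free vertices are recolored, each at most once. Hence the algorithm either fails or ends with a proper coloring. After step 3 the edge $B$ contains the vertex $u(B)$ of color $c(B)+1$ and a non-free vertex of color $c(B)$. Neither changes color again, so \emph{no edge is selected twice}.

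\subsection{Tree construction}
A \emph{witness tree} is a rooted tree $T$ with the following two properties.
\begin{itemize}
  \item Its nodes are distinct edges of $H$, and their number $|T|$ is at most $2L$.
  \item One can choose distinct vertices $v(B)\in B\cap B^+$, one for each non-root node $B$, where $B^+$ denotes the parent of $B$.
\end{itemize}
For each witness tree we fix one such choice in advance, and call the vertices $v(B)$ its \emph{joints}. Let $V(T)$ be the union of the nodes. A vertex of a node is \emph{private} if it lies in no other node. Joints are not private, and since $H$ is $b$-simple, every node has at least $n'$ private vertices.

For a witness tree $T$ and a color $\alpha$, the \emph{bad event} $\mathcal B(T,\alpha)$ is that the following three conditions hold.
\begin{itemize}
  \item[(a)] For each node $B$ at depth $j\ge1$, the vertex $v(B)$ and all vertices of $B$ that are not joints have initial color $\alpha-j$.
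  \item[(b)] For each non-root node $B$, the vertex $v(B)$ is lighter than all private vertices of $B$.
  \item[(c)] If $|T|\le L$, the private vertices of the root have initial color $\alpha$, and they are all free or all non-free. If $|T|>L$, each of them either has initial color $\alpha$, or is free and has initial color $\alpha-1$.
\end{itemize}
This event depends only on the initial colors and weights in $V(T)$.

\begin{proposition}\label{prop:witness}
If the algorithm fails, then some bad event occurs.
\end{proposition}
\begin{proof}
For selected edges $A$ and $B$, write $A\to B$ if $B$ was selected before $A$ and $u(B)\in A$. In this case $c(A)=c(B)+1$. Let $D(A)$ be the set of edges reachable from $A$ along arrows, including $A$ itself.

\smallskip
\emph{The tree.} Let $R$ be the first selected edge with $|D(R)|>L$. If there is none, let $R$ be the edge at which the algorithm fails. List the edges $B$ with $R\to B$ as $B_1,\ldots,B_s$, from the latest selected to the earliest. Put
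$$
  U=D(B_1)\cup\ldots\cup D(B_k),
$$
where $k$ is the least index giving $|U|\ge L$, or $k=s$ if there is no such index. The set $U$ is closed under arrows and does not contain $R$. Each $D(B_i)$ has at most $L$ elements by the choice of $R$, so $|U|<2L$.

Give $B_1,\ldots,B_k$ the parent $R$, and give every other $B\in U$ a parent $B^+\in U$ with $B^+\to B$. Parents were selected later than their children, so this defines a tree $T$ on $U\cup\{R\}$ with root $R$. It is a witness tree, since the vertices $u(B)\in B\cap B^+$ are distinct.

\smallskip
\emph{The joints.} We claim that $v(B)=u(B)$ for all $B\in U$. Otherwise take the latest selected $B\in U$ with $v(B)\ne u(B)$. The vertex $v(B)\in B\cap B^+$ changed color between the selections of $B$ and $B^+$. Thus $v(B)=u(C)$ for an edge $C$ selected after $B$, and $B^+\to C$. If $B^+\in U$, then $C\in U$ by closure. If $B^+=R$, then $C$ precedes $B$ in the list $B_1,\ldots,B_k$, so again $C\in U$. The choice of $B$ now gives $v(C)=u(C)=v(B)$, which is impossible because joints are distinct.

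\smallskip
\emph{The event.} Put $\alpha=c(R)$, so that a node $B$ at depth $j$ has $c(B)=\alpha-j$. Let $B\in U$. Since $U$ is closed under arrows, every vertex of $B$ recolored before the selection of $B$ is a joint. So at that moment the vertices of $B$ that are not joints were intact, and $v(B)=u(B)$ was the lightest intact vertex of $B$. This gives (a) and (b).

When $R$ was selected, each of its vertices was either intact with initial color $\alpha$, or recolored and hence free with initial color $\alpha-1$. This gives (c) if $|T|>L$. If $|T|\le L$, then $U\cup\{R\}=D(R)$, so $R$ is the edge at which the algorithm fails and all its recolored vertices are joints. Its private vertices are therefore intact, and (c) follows from step 2.
\end{proof}

\subsection{The Local Lemma}
We use the following standard form of the Local Lemma of Erd\H{o}s and Lov\'asz. It is the case $x_i=2\Pr(A_i)$ of \cite[Lemma 5.1.1]{AlonSpencer}.

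\begin{lemma}\label{LocalLemma}
Consider finitely many events, each determined by a specified subset of a family of independent random variables. Suppose that for each event, the probabilities of the events that share a variable with it, itself included, add up to at most $1/4$. Then with positive probability none of the events occurs.
\end{lemma}

Our variables are the pairs (initial color, weight), one for each vertex.

\subsection{Analysis of the bad events}
We first bound the probability of one bad event, and then sum over the trees. Put $\theta_t=2e^{-pn'}$ for $t\le L$ and $\theta_t=e^{pn}$ for $t>L$.

\begin{proposition}\label{prop:prob}
For every witness tree $T$ with $t$ nodes and every color $\alpha$,
$$
  \Pr(\mathcal B(T,\alpha))\le r^{-|V(T)|}\,(n')^{1-t}\,\theta_t.
$$
\end{proposition}
\begin{proof}
Let the root have $\ell$ private vertices, so $n'\le\ell\le n$. Condition (a) prescribes an initial color for each of the other vertices of $V(T)$, so its probability is at most $r^{\ell-|V(T)|}$. Condition (b) prescribes the lightest vertex in each of $t-1$ disjoint sets of size greater than $n'$, so its probability is at most $(n')^{1-t}$. Condition (c) has probability $r^{-\ell}(p^\ell+(1-p)^\ell)$ if $t\le L$, and $r^{-\ell}(1+p)^\ell$ if $t>L$. In both cases this is at most $r^{-\ell}\theta_t$.

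The three conditions are independent: (c) involves only the private vertices of the root, (a) only the initial colors of the other vertices, and (b) only their weights.
\end{proof}

\begin{proposition}\label{prop:count}
For every edge $A$ and every $t\le2L$,
$$
  \sum_T r^{-|V(T)|}\le e^t\,r^{-n}\left(\frac n3+1\right)^{t-1},
$$
where the sum is over the witness trees with $t$ nodes, one of which is $A$.
\end{proposition}
\begin{proof}
Let $\mathcal F$ be a family of at most $2L$ edges, let $S$ be their union, and let $C\in\mathcal F$. Then for large $n$,
\begin{equation}\label{step}
  \sum_{B\in E\setminus\mathcal F:\ B\cap C\ne\emptyset} r^{-|B\setminus S|}
  \le \Delta(H)\,r^{b-n}+\binom{|S|}{b+1}r^{-n'}\le\frac n3+1.
\end{equation}
Indeed, the first term accounts for the edges $B$ with $|B\cap S|\le b$. Every other $B$ is determined by any $b+1$ of its vertices in $S$, and it has $|B\setminus S|\ge n-b|\mathcal F|\ge n'$. This gives the second term. Since $|S|\le n^2$, that term is at most $n^{2b+2}2^{-n'}=o(1)$.

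The nodes of each tree in the sum can be numbered $1,\ldots,t$, with $A$ first, in $(t-1)!$ ways. A numbered tree consists of a rooted tree on $\{1,\ldots,t\}$ and an assignment of distinct edges of $H$ to its nodes, in which node $1$ gets $A$ and adjacent nodes get intersecting edges. By Cayley's formula there are $t^{t-1}$ rooted trees on $\{1,\ldots,t\}$.

Fix one of them, and assign the edges one at a time, moving outward from node $1$. The edge $A$ contributes the factor $r^{-n}$ to $r^{-|V(T)|}$. Each further edge $B$ must meet the edge $C$ at its already assigned neighbor, and it contributes the factor $r^{-|B\setminus S|}$, where $S$ is the union of the earlier edges. Applying \eqref{step} at each of these $t-1$ steps, we see that all assignments together contribute at most $r^{-n}(n/3+1)^{t-1}$. Finally, $t^{t-1}/(t-1)!=t^t/t!\le e^t$.
\end{proof}

\subsection{Completion of the proof}
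Put $q=e(n/3+1)/n'$. Since $q\to e/3$, we have $q\le0.95$ for large $n$. By Propositions \ref{prop:prob} and \ref{prop:count}, the bad events whose tree has a given edge as a node have total probability at most
$$
  e\,r^{1-n}\sum_{t=1}^{2L}q^{t-1}\theta_t
  \le 20e\,r^{1-n}\left(2e^{-pn'}+0.95^L e^{pn}\right)\le \frac{r^{1-n}}{n^2}.
$$
The last inequality holds for large $n$ because $pn'\sim pn=n^{1/3}$ and $L\ge\sqrt n$.

If a bad event shares a variable with $\mathcal B(T,\alpha)$, then some node of its tree meets $V(T)$. At most $2L(\Delta(H)+1)\le2Lnr^{n-1}$ edges meet $V(T)$, so these events have total probability at most $2L/n\le1/4$. By Lemma \ref{LocalLemma}, with positive probability no bad event occurs. By Proposition \ref{prop:witness}, the algorithm then ends with a proper $r$-coloring of $H$. \hfill$\Box$

\section{Corollaries}
Both applications given in \cite{AS} carry over with the new constant.

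\subsection{The maximum vertex degree}
\begin{corollary}\label{cor:degree}
For $n>n_0$, every $b$-simple $n$-uniform hypergraph that is not $r$-colorable has a vertex of degree greater than $r^{n-b}/3$.
\end{corollary}
\begin{proof}
Otherwise every edge has degree at most $nr^{n-b}/3$, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{The number of edges}
Let $m(n,r,b)$ be the least number of edges in a $b$-simple $n$-uniform hypergraph that is not $r$-colorable. The trimming argument of Erd\H{o}s and Lov\'asz \cite{EL}, in the form used in \cite{KK,Kozik,AS}, turns Corollary \ref{cor:degree} into the following bound.

\begin{corollary}
For $n>n_0+2b$,
$$
  m(n,r,b)\ge\frac1{2b}\left(\frac{r^{n-2b}}3\right)^{1+1/b}.
$$
\end{corollary}
\begin{proof}
Let $H=(V,E)$ be such a hypergraph, and delete from each edge $b$ of its vertices of largest degree in $H$. The trimmed edges are distinct and form a $b$-simple $(n-b)$-uniform hypergraph that is not $r$-colorable. By Corollary \ref{cor:degree}, some vertex lies in $d>r^{n-2b}/3$ of them. The $b$-sets deleted from these $d$ edges are distinct because $H$ is $b$-simple, and their vertices have degree at least $d$ in $H$. Hence $H$ has $k=\lceil d^{1/b}\rceil$ vertices $v_1,\ldots,v_k$ of degree at least $d$.

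At least $d-\binom{j-1}{b}$ edges contain $v_j$ and fewer than $b$ of $v_1,\ldots,v_{j-1}$. Summing over $j$ counts each edge at most $b$ times, so
$$
  b|E|\ge kd-\binom{k}{b+1}\ge kd-\frac{k(k-1)^b}2\ge\frac{kd}2\ge\frac{d^{1+1/b}}2.
$$
This is the required bound.
\end{proof}

\end{document}
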